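\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ork}{O_{\mathrm{rk}}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{On the lattice spanned by the $L$-polynomials of curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
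\maketitle

\begin{abstract}
Ballini, Lombardo and Verzobio showed that the functional equation accounts for all linear relations among the coefficients of the $L$-polynomials of curves of genus $g$ over $\F_q$. We prove that it also accounts for all linear congruences, to every modulus, if $q$ is even or if $q\geq C_0g^2$, where $C_0$ is an absolute constant. In other words, the $L$-polynomials generate over $\Z$ the whole lattice of polynomials that satisfy the functional equation. For the remaining pairs $(g,q)$ we obtain a partial result.

\medskip
\noindent\textit{Keywords.} $L$-polynomials, hyperelliptic curves, congruences, character sums

\noindent\textit{2020 Mathematics subject classification.} Primary 11G20; Secondary 11T24, 14G10.
\end{abstract}

\section{Introduction}

Fix an integer $g\geq 1$ and a finite field $\F_q$ of characteristic $p$. The $L$-polynomial $P_C(t)=\sum_i a_i(C)t^i$ of a smooth projective curve $C/\F_q$ of genus $g$ is the numerator of its zeta function. By the functional equation, it belongs to the lattice
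\[
\Lambda_g=\Big\{\sum_{i=0}^{2g}a_it^i\in\Z[t] : a_{g+i}=q^ia_{g-i}\text{ for }0\leq i\leq g\Big\},
\]
which we identify with $\Z^{g+1}$ through the coordinates $a_0,\ldots,a_g$.

Ballini, Lombardo and Verzobio \cite[Theorem 1.4]{BLV} proved that the $L$-polynomials span $\Lambda_g\otimes\Q$, as had been conjectured by Kaczorowski and Perelli \cite{KP}. The $L$-polynomials thus generate a subgroup of finite index in $\Lambda_g$, and the proof in \cite{BLV} shows that this index is odd. In this paper we ask whether it is equal to $1$. We will only need hyperelliptic curves, by which we mean separable double covers of $\mathbb{P}^1$ (genus $1$ is allowed).

\begin{definition}
We denote by $S_g(\F_q)$ the subgroup of $\Lambda_g$ generated by the $L$-polynomials of the hyperelliptic curves of genus $g$ over $\F_q$.
\end{definition}

Our main result is the following integral form of \cite[Theorem 1.4]{BLV}.

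\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. If $q$ is even, or if $q\geq C_0g^2$, then
\[
S_g(\F_q)=\Lambda_g.
\]
Equivalently, the $L$-polynomials span a space of dimension $g+1$ over every field.
\end{theorem}

In particular $t^g\in S_g(\F_q)$. Evaluating at $t=1$ gives:

\begin{corollary}
For $(g,q)$ as in Theorem \ref{thm:main} and every prime $\ell$, there is a hyperelliptic curve of genus $g$ over $\F_q$ whose class number is not divisible by $\ell$.
\end{corollary}

We expect that $S_g(\F_q)=\Lambda_g$ for all pairs $(g,q)$, but we have not been able to prove this for odd $q<C_0g^2$. To state what we can prove there, note that a prime $\ell$ divides $[\Lambda_g:S_g(\F_q)]$ if and only if some congruence
\begin{equation}\label{eq:relation}
c_0a_0(C)+\cdots+c_na_n(C)\equiv 0\pmod{\ell},\qquad c_i\in\F_\ell,\quad c_n=1,\quad 1\leq n\leq g,
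\end{equation}
holds for all hyperelliptic curves $C/\F_q$ of genus $g$. We call \eqref{eq:relation} a \emph{relation of level $n$ modulo $\ell$}.

\begin{theorem}\label{thm:allq}
Let $g\geq1$, let $q$ be odd, and let $\ell$ be a prime with $(\ell,q)\neq(3,3)$. If there is a relation of level $n$ modulo $\ell$, then $\ell\nmid 2q$ and $3n>2g-1-2\log_q(8g)$.
\end{theorem}

Thus, for every $q\neq3$, roughly the first two thirds of the coefficients $a_0,\ldots,a_g$ satisfy no linear congruence.

For $g\leq2$ the possible $L$-polynomials are known explicitly \cite{Wat,HNR}. In higher genus, their reductions modulo $\ell$ are usually studied through monodromy and equidistribution, as in \cite{Ach}, \cite{ELS} and \cite[Theorem 2.1]{BLV}. These methods require $q$ to be large in terms of $\ell$. Since the a priori bound on the index grows with $q$, they do not give Theorem \ref{thm:main} even for fixed $g$ and large $q$. The prime $2$ is special, because $P_C(t)$ modulo $2$ can be read off from the Weierstrass points. This is used in \cite{BLV}, and also in \cite{CDFKSW}, where it is shown that hyperelliptic curves do satisfy \emph{non-linear} congruences.

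Our proof for odd $q$ compares ranks of matrices over $\F_\ell$. For the curve with branch divisor $D$, the left-hand side of \eqref{eq:relation} is a combination $F(D)$ of $O(q^n)$ quadratic characters of $D$. Hence every matrix of the form $(F(D_1D_2))$ has rank $O(q^n)$. If $F$ vanishes on all squarefree $D$ of degree $2g+2$, then suitable matrices of this form are block diagonal, with one block for each large place that can divide both $D_1$ and $D_2$. The blocks come from singular curves of small geometric genus and can be computed. This already gives Theorem \ref{thm:allq}. For Theorem \ref{thm:main} we also show that the matrix of Jacobi symbols is orthogonal up to an error of small rank, and we use this to obtain incompatible equations for the blocks.

Bounding the rank of a matrix that is forced to be diagonal is a standard device in extremal combinatorics, see for example \cite{FW}. Our use of the functional equation in Lemma \ref{lem:gram} is an analogue, for ranks, of the Poisson summation in Heath-Brown's quadratic large sieve \cite{HB}. The correction factors in its proof are those of the theory of double Dirichlet series \cite{FF}.

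The paper is organised as follows. Section \ref{sec:easy} treats even $q$ and the prime $\ell=p$. Section \ref{sec:ranks} contains the results on character sums that we need. We prove Theorem \ref{thm:allq} in Section \ref{sec:allq} and complete the proof of Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Notation and classical results}

All implied constants are absolute. We write $M[X,Y]$ for the submatrix of $M$ with rows in $X$ and columns in $Y$, and $\Ork(r)$ for a matrix of rank $O(r)$. For odd $q$, we let $\chi$ be the quadratic character of $\F_q$. We will use the following known results.

\begin{enumerate}
\item (\cite[Section 5]{BLV}) For all $(g,q)$ there are $g+1$ hyperelliptic curves whose $L$-polynomials are linearly independent modulo $2$. Hence there is no relation modulo $2$.
\item (Weil, see \cite{Ros}) If $q$ is odd and $f\in\F_q[x]$ is squarefree of degree $d\geq1$, then $|\sum_{x\in\F_q}\chi(f(x))|\leq d\sqrt q$.
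\item (Manin \cite{Man}) Let $q$ be odd, let $C:y^2=f(x)$ have genus $g$, and write $f^{(q-1)/2}=\sum_je_jx^j$. Then $P_C(t)\equiv\det\big(\Id-t\,(e_{iq-j})_{1\leq i,j\leq g}\big)\pmod p$.
\item (Alon \cite[Theorem 1.2]{Alon}) Suppose that a polynomial over $\F_q$ has a non-zero term of maximal total degree in which all exponents are less than $q$. Then it is non-zero at some $\F_q$-point.
\end{enumerate}

\section{Even characteristic and the prime $p$}\label{sec:easy}

In characteristic $2$ there is a large affine space of smooth curves, and we can use orthogonality of characters together with the usual argument for the minimum distance of BCH codes.

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=2$]
Let $\psi(z)=(-1)^{\operatorname{Tr}_{\F_q/\F_2}z}$. For monic $h\in\F_q[x]$, let $p_j(h)$ be the sum of the $j$-th powers of the roots of $h$. For $z\in\F_q^g$, the curve $C_z:y^2+y=x^{2g+1}+\sum_{j=1}^gz_jx^{2j-1}$ has genus $g$, and the Euler product gives
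\[
a_i(C_z)=\sum_{h\text{ monic},\ \deg h=i}\psi\Big(p_{2g+1}(h)+\sum_{j=1}^gz_jp_{2j-1}(h)\Big).
\]
Let $1\leq n\leq g$ and fix a monic irreducible polynomial $h_0\neq x$ of degree $n$. For $i\leq n$ we have
\begin{equation}\label{eq:bch}
\sum_{z\in\F_q^g}\psi\Big(\sum_{j=1}^gz_jp_{2j-1}(h_0)\Big)a_i(C_z)=q^g\sum_h\psi(p_{2g+1}(h)),
\end{equation}
where $h$ runs over the monic polynomials of degree $i$ with $p_{2j-1}(hh_0)=0$ for $1\leq j\leq g$. As $p_{2j}=p_j^2$, such an $h$ satisfies $p_j(hh_0)=0$ for $1\leq j\leq2g$. Since $\deg hh_0\leq 2g$, Vandermonde's determinant shows that every non-zero root of $hh_0$ has even multiplicity. This forces $h=h_0$. Therefore \eqref{eq:bch} equals $0$ for $i<n$ and $\pm q^g$ for $i=n$. It follows that there is no relation modulo an odd prime, and we already know that there is none modulo $2$.
\end{proof}

\begin{proposition}\label{prop:p}
If $q\geq5$ is odd, there is no relation modulo $p$.
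\end{proposition}

\begin{proof}
Put $d=2g+2$ and $h=(q-1)/2$. Let $f=\sum_{i=0}^dz_ix^i$ have indeterminate coefficients, and let $\Delta$ be its discriminant as a binary form of degree $d$. At each $\F_q$-point with $\Delta\neq0$, the curve $y^2=f(x)$ has genus $g$. By Manin's congruence, its coefficient $a_i$ is given modulo $p$ by a homogeneous polynomial $\alpha_i(z)$ of degree $ih$.

Give $z_i$ the weight $i^2$. By the Cauchy--Schwarz inequality, each monomial of $e_j$ has weight at least $j^2/h$, with equality only for $z_{j/h}^h$. The polynomial $\alpha_n$ is a signed sum of products $\prod_{i\in I}e_{iq-\pi(i)}$, where $\#I=n$ and $\pi$ is a permutation of $I$. We have
\[
\sum_{i\in I}(iq-\pi(i))^2\geq(q-1)^2\sum_{i=1}^ni^2,
\]
with equality only for $I=\{1,\ldots,n\}$ and $\pi=\mathrm{id}$. So $\alpha_n$ has a unique term of least weight, namely $\pm(z_2z_4\cdots z_{2n})^h$.

The discriminant also has a unique term of least weight, namely $\pm(z_1\cdots z_{d-1})^2$ (cf.\ \cite[Chapter 12]{GKZ}). Indeed, replace $z_i$ by $z_i\tau^{i^2}$. By the $\tau$-adic Newton polygon, the roots $\rho_1,\ldots,\rho_d$ of $f$ have leading terms $-(z_{i-1}/z_i)\tau^{1-2i}$, and it suffices to substitute these in $\Delta=z_d^{2d-2}\prod_{i<j}(\rho_i-\rho_j)^2$.

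Consequently, if $c_n=1$, the polynomial $\Delta\sum_{i\leq n}c_i\alpha_i$ has a term of maximal total degree whose exponents are at most $h+2\leq q-1$. By Alon's theorem it is non-zero at some $\F_q$-point, and the corresponding curve violates \eqref{eq:relation}.
\end{proof}

\section{Ranks of matrices of character sums}\label{sec:ranks}

From now on $q$ is odd, $\ell\nmid2q$ is a prime, and all matrices have entries in $k=\F_\ell$.

By a divisor we mean an effective divisor on $\mathbb{P}^1_{\F_q}$, written multiplicatively. Let $\cD_n$ be the set of divisors of degree $n$; thus $\cD_1$ is the set of rational points. We have $\#\cD_n=1+q+\cdots+q^n$, and $O(q^{n-1})$ elements of $\cD_n$ are not squarefree.

Let $\pi_D$ be the monic polynomial that defines the finite part of $D$. For a finite place $P$, let $(D|P)\in\{0,\pm1\}$ be the Legendre symbol of $\pi_D$ modulo $P$. Put $(D|\infty)=\chi(-1)^{\deg D}$ if $\infty\nmid D$, and $(D|\infty)=0$ otherwise. This extends to a bimultiplicative symbol $(D|f)$ on pairs of divisors, which vanishes exactly when $D$ and $f$ have a common place. Quadratic reciprocity \cite[Chapter 3]{Ros} reads $(D|f)=\chi(-1)^{\deg D\deg f}(f|D)$. Define
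\[
K_i(D)=\sum_{f\in\cD_i}(D|f),\qquad L_D(t)=\sum_{i\geq0}K_i(D)t^i=\prod_P\big(1-(D|P)t^{\deg P}\big)^{-1},
\]
with $K_i=0$ for $i<0$. Any matrix of the form $(K_i(D_1D_2))_{D_1,D_2}$ has rank at most $\#\cD_i$. If $D$ is squarefree of degree $2\gamma+2\geq2$, then $L_D\in\Lambda_\gamma$ is the $L$-polynomial of the curve $y^2=\pi_D(x)$ of genus $\gamma$ (we set $\Lambda_0=\Z$). For all $D$ and $E$ we have
\begin{equation}\label{eq:euler}
L_{DE^2}(t)=L_D(t)\prod_{P\mid E}\big(1-(D|P)t^{\deg P}\big).
\end{equation}

Let $u_D=((D|z))_{z\in\cD_1}\in k^{\cD_1}$. We multiply such vectors coordinatewise, and we write $\langle\ ,\ \rangle$ for the standard bilinear form. Then $K_1(DD')=\langle u_D,u_{D'}\rangle$. For rational points $b,b'$ this gives $\langle u_b,u_{b'}\rangle=q\delta_{b,b'}$. So the $u_b$ form an orthogonal basis, and
\begin{equation}\label{eq:levelone}
\sum_{b\in\cD_1}K_1(D_1b)K_1(bD_2)=qK_1(D_1D_2).
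\end{equation}
In higher degree, these identities remain true up to errors of small rank.

\begin{lemma}\label{lem:gram}
For $n\geq1$ we have $(K_n(DD'))_{D,D'\in\cD_n}=q^n\Id+\Ork(q^{n-1})$.
\end{lemma}

\begin{proof}
We may restrict to squarefree $D,D'$. Write $DD'=D_0G^2$ with $G=\gcd(D,D')$. By \eqref{eq:euler},
\[
M(t):=\sum_{E\mid G}q^{\deg E}t^{2\deg E}L_{(D/E)(D'/E)}(t)=L_{D_0}(t)\prod_{P\mid G}\big(1-(D_0|P)t^{\deg P}+q^{\deg P}t^{2\deg P}\big).
\]
If $D\neq D'$, the right-hand side lies in $\Lambda_{n-1}$. If $D=D'$, then $L_{D_0}=1/((1-t)(1-qt))$, and the product over $P$ is an element $U\in\Lambda_n$ with $U(1)=q^n$. Writing $t^{-n}U$ as a polynomial in $qt+1/t$, we see that $U-q^nt^n\in(1-t)(1-qt)\Lambda_{n-1}$. In both cases, the coefficients $M_i$ of $M$ satisfy $M_n-qM_{n-2}=q^n\delta_{D,D'}$. Thus
\[
K_n(DD')=q^n\delta_{D,D'}+qK_{n-2}(DD')-\sum_{e\geq1}q^e\sum_{E\in\cD_e}\mathbf{1}_{E\mid D}\mathbf{1}_{E\mid D'}\,(K_{n-2e}-qK_{n-2e-2})\Big(\frac DE\cdot\frac{D'}E\Big).
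\]
The terms after the first have total rank $O\big(q^{n-2}+\sum_{e\geq1}q^eq^{n-2e}\big)=O(q^{n-1})$.
\end{proof}

\begin{corollary}\label{cor:parseval}
Let $F=K_n+\sum_{i<n}c_iK_i$ with $n\geq 1$ and $c_i\in k$. Let $A$ be a divisor supported on at most two places, and let $X\subseteq\cD_n$ have a complement of size $O(q^{n-1})$. As matrices indexed by arbitrary finite sets of divisors $D_1,D_2$, we have
\[
\sum_{D\in X}F(D_1AD)F(DAD_2)=q^nF(D_1D_2)+\Ork(q^{n-1}).
\]
\end{corollary}

\begin{proof}
Up to the stated error, we may replace $F$ by $K_n$ and $X$ by $\cD_n$. The matrix $T=((D|f))_{D,f\in\cD_n}$ satisfies ${}^tT=\pm T$, so Lemma \ref{lem:gram} gives ${}^tTT=q^n\Id+\Ork(q^{n-1})$. The left-hand side is
\[
\sum_{f,f'\in\cD_n}(D_1A|f)\,({}^tTT)_{f,f'}\,(AD_2|f')=q^nK_n(D_1D_2A^2)+\Ork(q^{n-1}).
\]
Finally, the factor $A^2$ only removes the $O(q^{n-1})$ terms $f$ that meet $A$.
\end{proof}

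We need three further simple facts.

\begin{lemma}\label{lem:signs}
Let $D_1,\ldots,D_r$ be pairwise coprime squarefree divisors of total degree $d$, each containing a finite place. The number of places $Q$ of degree $j$ at which the $(D_i|Q)$, or equivalently the $(Q|D_i)$, take prescribed values in $\{\pm1\}$ is $\big(2^{-r}q^j+O(dq^{j/2})\big)/j$.
\end{lemma}

\begin{proof}
Count the elements $x\in\F_{q^j}$ for which the $\pi_{D_i}(x)$ have prescribed quadratic characters, by expanding the indicator function and applying Weil's bound. Then discard the $O(q^{j/2})$ elements of proper subfields.
\end{proof}

\begin{lemma}\label{lem:span}
Let $j\geq2$ and assume that $q/j^2$ is sufficiently large. Let $U_j$ be the span of the $u_R$, where $R$ runs over the places of degree $j$. Then $\dim U_j\geq q-1$, and $U_2$ is the space of vectors with sum zero. Moreover, there are disjoint sets $\cR_1,\cR_2$ of places of degree $j$ such that $(u_R)_{R\in\cR_1}$ is a basis of $U_j$, the family $(u_R)_{R\in\cR_2}$ is linearly independent, and $\#\cR_2\geq q-O(j)$.
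\end{lemma}

\begin{proof}
The affine group of $\F_q$ permutes the places of degree $j$. If $\pi_{R'}(x)=\alpha^{-j}\pi_R(\alpha x+\beta)$, then $u_{R'}(z)=\chi(\alpha)^ju_R(\alpha z+\beta)$ for $z\in\F_q$, and $u_{R'}(\infty)=u_R(\infty)$.

The restriction of $U_j\otimes\overline k$ to $\F_q$ is therefore stable under translations, so it is spanned by additive characters. By Lemma \ref{lem:signs} it contains a non-constant function, hence a non-trivial character. Being stable under dilations, it contains all $q-1$ non-trivial characters. If $j=2$, then $K_1(R)=0$, so $u_R$ has sum $0$ over $\cD_1$ and sum $-1$ over $\F_q$. The trivial character then occurs too, and $\dim U_2=q$.

Choose any $\cR_1$ that gives a basis. At most $j$ affine maps send one given place of degree $j$ to another, because such a map is determined by the image of a root. By averaging, some affine map $\gamma$ satisfies $\#(\gamma\cR_1\cap\cR_1)=O(j)$. Take $\cR_2=\gamma\cR_1\setminus\cR_1$.
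\end{proof}

\begin{lemma}\label{lem:random}
If a random set of rows of a matrix $M$ contains each row with probability at least $\theta$, then its expected rank is at least $\theta\rk M$. The same holds for columns.
\end{lemma}

\begin{proof}
Count how many elements of a fixed maximal independent set of rows are selected.
\end{proof}

\section{Proof of Theorem \ref{thm:allq}}\label{sec:allq}

In this section and the next we suppose given a relation of level $n$ modulo $\ell\nmid2q$. A quadratic twist replaces $P_C(t)$ by $P_C(-t)$, so the even and the odd part of the relation hold separately. We may therefore assume that $c_i=0$ for $i\not\equiv n\pmod2$. Put $c_i=0$ for $i>n$, and let $F=\sum_ic_iK_i$. Then
\begin{equation}\label{eq:hyp}
F(D)=0\quad\text{for every squarefree divisor $D$ of degree }2g+2.
\end{equation}

\begin{lemma}\label{lem:low}
Let $\gamma_0\geq0$. Suppose that $F(D)=0$ whenever $D$ is a product of two distinct places and has even degree at most $2\gamma_0+2$. Then $c_i=0$ for all $i\leq2\gamma_0$.
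\end{lemma}

\begin{proof}
Taking $\deg D=2$ gives $c_0=0$. Let $1\leq\gamma\leq\gamma_0$ and assume that $c_i=0$ for $i\leq2\gamma-2$. Choose a place $R$ of degree $2\gamma+1$. Since $u_R\neq0$, there is $b\in\cD_1$ with $K_1(Rb)\neq0$. The functional equation gives
\[
0=F(Rb)=c_{2\gamma-1}q^{\gamma-1}K_1(Rb)+c_{2\gamma}q^\gamma.
\]
One of $c_{2\gamma-1},c_{2\gamma}$ vanishes by parity, hence both do.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $n<e\leq g$ and $q^{e-n}\geq8g$. Then $F(D)=0$ whenever $D$ is a product of two distinct places and has degree $2(g+1-e)$.
\end{lemma}

\begin{proof}
Consider the matrix $(F(DQQ'))$, where $Q,Q'$ run over the places of degree $e$ that do not divide $D$. Its rank is at most $\sum_{i\leq n}\#\cD_i\leq\frac94q^n$. Its size is at least $q^e/(2e)-2\geq4q^n-2>\frac94q^n$, so it is singular. The off-diagonal entries vanish by \eqref{eq:hyp}. Since $e>n$, the diagonal entries all equal $F(D)$ by \eqref{eq:euler}.
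\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allq}]
We have $\ell\nmid2q$ by \cite{BLV} and Proposition \ref{prop:p}. Suppose that $3n\leq2g-1-2\log_q(8g)$, and put $\gamma_0=\lceil n/2\rceil$. Lemma \ref{lem:descent} applies to $e=g-\gamma$ for all $0\leq\gamma\leq\gamma_0$. Lemma \ref{lem:low} then gives $c_n=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: $p$ odd}\label{sec:main}

Assume that $q\geq C_0g^2$ with $C_0$ sufficiently large. The primes $2$ and $p$ have been dealt with, so it suffices to derive a contradiction from \eqref{eq:hyp}. We set
\[
s=g+1-n\geq1.
\]

\subsection{Places of degree $n$}

\begin{proposition}\label{prop:first}
We have $c_i=0$ for $i\leq2s-2$, and $q^n=-1$ in $k$. Moreover, $n\geq\max(3,2s-1)$.
\end{proposition}

\begin{proof}
Let $A$ be a product of two distinct places, of total degree $2s$. Apply Corollary \ref{cor:parseval} with $X$ the set of squarefree divisors prime to $A$, and with $D_1=Q$, $D_2=Q'$ running over the places of degree $n$ that do not divide $A$. By \eqref{eq:hyp}, a term of the sum can only be non-zero if $D=Q=Q'$. By Lemma \ref{lem:gram}, the right-hand side is $q^{2n}\Id+\Ork(q^{n-1})$. Hence $F(AQ^2)^2=q^{2n}$ for all but $O(q^{n-1})$ places $Q$. On the other hand, \eqref{eq:euler} gives
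\[
F(AQ^2)=F(A)-(A|Q).
\]
By Lemma \ref{lem:signs}, each value of $(A|Q)$ is taken by $\gg q^n/n$ places, which is more than the number of exceptions. Thus $(F(A)-1)^2=(F(A)+1)^2$, that is, $F(A)=0$. Lemma \ref{lem:descent} gives the same conclusion in every even degree smaller than $2s$. By Lemma \ref{lem:low}, $c_i=0$ for $i\leq2s-2$. In particular $n\geq2s-1$.

Next, take distinct places $A_1,A_2,A_3$ of degree $s$. Apply Corollary \ref{cor:parseval} with $A=A_3$, $D_1=A_1Q$ and $D_2=A_2Q'$, where $Q$, $Q'$ and the squarefree divisors in $X$ are prime to $A_1A_2A_3$. Both matrices are diagonal by \eqref{eq:hyp}. So for some $Q$ we have
\[
F(A_1A_3Q^2)F(A_3A_2Q^2)=q^nF(A_1A_2Q^2).
\]
As $F(A_iA_jQ^2)=-(A_iA_j|Q)$, this says that $q^n=-1$.

Finally, if $n\leq2$, then $s=1$, $g=n$ and $F=K_n$. The case $n=1$ is impossible, because $K_1(Rb)\neq0$ for a place $R$ of degree $3$ and a suitable $b\in\cD_1$. If $n=2$, the matrix $(F(QQ'))$ indexed by the places of degree $3$ equals $(q^2+q+1)\Id=q\Id$. This is impossible too, since its rank is $O(q^2)$.
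\end{proof}

Only primes $\ell$ that divide $q^n+1$ remain. Excluding them takes the rest of the paper.

\subsection{Places of degree $n-1$}

Put $w=q^{n-1}\in k$. Then $w\neq-1$, since otherwise $q^n=-1$ would give $q=1$ and hence $1=-1$. Put also $c=q^{s-1}c_{2s-1}$ and $c'=q^sc_{2s}$. If $D$ is squarefree of degree $2s+2$, Proposition \ref{prop:first} and the functional equation give $F(D)=cK_1(D)+c'$. Since $c_{n-1}=0$, it follows from \eqref{eq:euler} that
\begin{equation}\label{eq:block}
F(DQ^2)=\big(c-(D|Q)\big)K_1(D)+c'\qquad\text{for every place $Q$ of degree }n-1.
\end{equation}

We fix the following data:
\begin{itemize}
\item a finite place $A$ of degree $s$, and the set $\cB$ of rational points different from $A$;
\item sets $\cR_1,\cR_2$ as in Lemma \ref{lem:span} for $j=s+1$, and their union $\cR$;
\item a set $\cR_0$ of places of degree $2$ such that $(u_R)_{R\in\cR_0}$ is a basis of $U_2$;
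\item the set $\cQ$ of all places of degree $n-1$ outside $\{A\}\cup\cR\cup\cR_0$, so that $\#\cQ\asymp q^{n-1}/n$.
\end{itemize}
The matrix $G=(K_1(R_1R_2))_{R_1\in\cR_1,R_2\in\cR_2}$ has rank at least $\#\cR_1+\#\cR_2-(q+1)\geq q-O(s)$. Given $Q\in\cQ$, we write $\cR_i^\pm$ for the set of $R\in\cR_i$ with $(R|Q)=\pm1$.

\begin{lemma}\label{lem:minor}
Let $M$ be a fixed positive integer, and let $C_0$ be large in terms of $M$. If $\Theta$ is an $\cR_1\times\cR_2$ matrix of rank at least $q/2$, then the average of $\rk\Theta[\cR_1^+,\cR_2^-]$ over $Q\in\cQ$ is at least $Mn/8$.
\end{lemma}

\begin{proof}
Choose an invertible submatrix of size $m=Mn$. If the signs of its $2m$ labels were independent and uniform, the expected rank would be at least $m/4$, by Lemma \ref{lem:random}. By Lemma \ref{lem:signs}, each pattern of signs occurs for
\[
\frac{4^{-m}q^{n-1}+O(mnq^{(n-1)/2})}{n-1}-O(q)
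\]
places $Q\in\cQ$. As $n\geq3$, the quantity $q^{(n-1)/2}\geq\max(q,q^{n/3})$ is much larger than $4^mmn$. So each pattern has probability at least $\frac12 4^{-m}$.
\end{proof}

For $Q\in\cQ$, define a $\cB\times\cR$ matrix $y_Q$ by $y_Q(b,R)=F(AbRQ^2)$. Apply Corollary \ref{cor:parseval} with $D_2=RQ$, and with $X$ the set of squarefree divisors prime to $A$ and to all the places in $\cR$. By \eqref{eq:hyp}, only the terms $D=bQ$ with $b\in\cB$ contribute. Therefore the matrix
\[
\Psi(D_1;R,Q)=q^nF(D_1RQ)-\sum_{b\in\cB}F(D_1AbQ)\,y_Q(b,R),
\]
with rows $D_1\in\cD_{g+1}$ and columns $(R,Q)\in\cR\times\cQ$, satisfies
\begin{equation}\label{eq:psi}
\rk\Psi=O(q^{n-1}).
\end{equation}
We will use \eqref{eq:psi} with three different sets of rows.

For $E\in\cD_{s+1}$ put $B_Q(E,R)=\Psi(EQ;R,Q)$. If $E\in\cR_1$, $R\in\cR_2$ and $Q'\neq Q$ are in $\cQ$, then $\Psi(EQ';R,Q)=0$ by \eqref{eq:hyp}. Hence
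\begin{equation}\label{eq:average}
\text{the average of $\rk B_Q[\cR_1,\cR_2]$ over $Q\in\cQ$ is }O(n).
\end{equation}

Fix $Q$, and consider a set of rows $E$ and a set of columns $R$ such that $(ER|Q)=-1$ for every pair. Assume that \eqref{eq:block} holds for all the divisors $ER$ and $EAb$. Since $(c-(EAb|Q))(c-(AbR|Q))=c^2-1$, Equations \eqref{eq:block} and \eqref{eq:levelone} show that on this submatrix
\begin{equation}\label{eq:kappa}
B_Q(E,R)=\kappa K_1(ER)+\Ork(1),\qquad\kappa=q^n(c+1)-q(c^2-1)=q(c+1)(w+1-c).
\end{equation}
Here the error term accounts for $c'$, for the factor $A^2$, and for the term $b=A$ that is missing when $s=1$.

In particular, $B_Q[\cR_1^+,\cR_2^-]=\kappa G[\cR_1^+,\cR_2^-]+\Ork(1)$. If $\kappa\neq0$, Lemma \ref{lem:minor}, with $M$ a large absolute constant, contradicts \eqref{eq:average}. So $\kappa=0$, that is,
\begin{equation}\label{eq:c}
c=-1\qquad\text{or}\qquad c=1+w.
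\end{equation}
In both cases $c\neq0,1$. Thus $c_{2s-1}\neq0$, so $n$ is odd and $c'=0$.

\subsection{The case $s\geq2$}

Let $\cE$ be the set of squarefree divisors $Pxx'$, where $P$ is a place of degree $s-1$ and $x,x'\in\cD_1$. If $s=2$, we add to $\cE$ the divisors $Rx$ with $R\in\cR_0$ and $x\in\cD_1$. All elements of $\cE$ have degree $s+1$. As $s-1<n-1$, they are prime to the places in $\cR\cup\cQ$.

\begin{lemma}\label{lem:complete}
Let $Q\in\cQ$ and $\sigma=\pm1$. The vectors $u_E$ with $E\in\cE$ and $(E|Q)=\sigma$ span a subspace of codimension at most $2$ in $k^{\cD_1}$.
\end{lemma}

\begin{proof}
It suffices to show that, if $\mu$ is orthogonal to these vectors and has two zero coordinates, then $\mu=0$. Let $V_\pm$ be the span of the $u_x$ with $x\in\cD_1$ and $(x|Q)=\pm1$. These spaces are orthogonal complements. Let $Y$ be the symmetric matrix that acts as $\pm1$ on $V_\pm$. We claim that, for every place $P$ of degree $s-1$ with $(P|Q)=-\sigma$,
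\begin{equation}\label{eq:claim}
\langle\mu u_Pu_x,u_{x'}\rangle=0\qquad\text{whenever }(x|Q)=1\text{ and }(x'|Q)=-1.
\end{equation}
This holds by assumption unless $s=2$ and $P\in\{x,x'\}$, so suppose that we are in this case.

For $R\in\cR_0$, the vector $\mu u_R$ is orthogonal to $V_+$ or to $V_-$, so $Y(\mu u_R)=\pm\mu u_R$. If $\mu_z=0$, we get $\sum_{z'}Y(z,z')\mu_{z'}u_R(z')=0$ for all $R\in\cR_0$. By the description of $U_2$, the product $Y(z,z')\mu_{z'}$ does not depend on $z'$, and taking $z'=z$ shows that it is zero. Hence $Y$ preserves the space of vectors supported on the support of $\mu$, and so do the projections $(1\pm Y)/2$. The projection of $\mu u_xu_{x'}$ to $V_{-\sigma}$ thus has two zero coordinates. By the cases of \eqref{eq:claim} already known, it is a multiple of $u_P$, which has only one zero coordinate. So it vanishes, and \eqref{eq:claim} follows.

By \eqref{eq:claim}, multiplication by $\mu u_P$ preserves $V_+$ and $V_-$, so it commutes with $Y$. This means that $\mu_z(P|z)=\mu_{z'}(P|z')$ whenever $Y(z,z')\neq0$. For every $z$ there is such a $z'\neq z$. Otherwise the $z$-th standard basis vector would be orthogonal to $V_+$ or $V_-$, whereas by Lemma \ref{lem:signs} each of these contains some $u_x$ with $x\neq z$. Finally, Lemma \ref{lem:signs} provides places $P$ with $(P|Q)=-\sigma$ and either value of $(P|zz')$. Therefore $\mu_z=0$.
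\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p$ odd and $s\geq2$]
Let $\Phi_Q=(F(ERQ^2))_{E\in\cE,R\in\cR}$. In $\Psi$, keep the rows $EQ'$ with $E\in\cE$ and $Q'\in\cQ$. For each $Q$, restrict the corresponding columns to the subspace $\ker y_Q\subseteq k^{\cR}$, which has codimension at most $q+1$. The sum over $b$ disappears. By \eqref{eq:hyp}, what remains is block diagonal, with blocks $q^n\Phi_Q|_{\ker y_Q}$. So \eqref{eq:psi} shows that the average of $\rk\Phi_Q$ is at most $q+O(n)$.

We now bound $\rk\Phi_Q$ from below. For $\lambda\in k^{\cR}$ put $v_\pm=\sum_{(R|Q)=\pm1}\lambda_Ru_R$, and let $r_\pm$ be the dimension of the space of all such $v_\pm$. If $(E|Q)=\sigma$, then \eqref{eq:block} gives
\[
(\Phi_Q\lambda)(E)=\langle u_E,(c-\sigma)v_++(c+\sigma)v_-\rangle.
\]
The two combinations obtained for $\sigma=\pm1$ determine $v_+$ and $v_-$, because $(c-1)^2-(c+1)^2=-4c\neq0$. By Lemma \ref{lem:complete}, $\rk\Phi_Q\geq r_++r_--4$.

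For $R_2\in\cR_2$, write $u_{R_2}=\sum_{R_1\in\cR_1}\Theta(R_1,R_2)u_{R_1}$. The matrix $\Theta$ has rank $\#\cR_2\geq q/2$. Moreover,
\[
r_+\geq\#\cR_1^+\qquad\text{and}\qquad r_-\geq\#\cR_1^-+\rk\Theta[\cR_1^+,\cR_2^-].
\]
By Lemma \ref{lem:minor}, the average of $\rk\Phi_Q$ is at least $q-5+Mn/8$. For a large absolute constant $M$, this is a contradiction.
\end{proof}

\subsection{The case $s=1$}

Now $n=g$ and $A$ is a rational point, which we call $a$. Fix $a'\in\cB$. Equation \eqref{eq:block} also holds for $D=D_0b^2$, with $b\in\cD_1$ and $D_0$ squarefree of degree $2$. Indeed, in this case $L_D=1+K_1(D)t$, and we know that $c_0=c'=0$ and $c_1=c$.

Our aim is to determine the matrix $(K_{n-1}(aa'DQ))_{D,Q}$ up to small rank, and then to contradict Corollary \ref{cor:parseval} in degree $n-1$. To gain the necessary precision, we find $\gg q$ pieces of this matrix inside $\Psi$.

\begin{lemma}\label{lem:good}
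There are a subset $\cQ_0\subseteq\cQ$ with $\#\cQ_0\gg q^{n-1}/n$, and signs $\sigma_Q$ for $Q\in\cQ_0$, such that the following holds. Put
\[
\cB_Q=\{b\in\cB\setminus\{a'\}:(ab|Q)=\sigma_Q\},\qquad\cR_Q=\{R\in\cR:(R|Q)=\sigma_Q\}.
\]
Then $(aa'|Q)=-1$ and $\rk y_Q[\cB_Q,\cR_Q]\geq q/16$ for all $Q\in\cQ_0$.
\end{lemma}

\begin{proof}
Let $\cQ_0$ be the set of $Q\in\cQ$ with $(aa'|Q)=-1$ and $\rk B_Q[\cR_1,\cR_2]\leq q/4$. By Lemma \ref{lem:signs} and \eqref{eq:average}, it has the required size.

Fix $Q\in\cQ_0$. For $i=1,2$, let $\Gamma_i=(K_1(abR))_{b\in\cB,R\in\cR_i}$. Write $\Gamma_i=\Gamma_i^++\Gamma_i^-$, where $\Gamma_i^\pm$ is supported on the entries with $(abR|Q)=\pm1$, and put $\rho=\rk\Gamma_1^++\rk\Gamma_2^+$. Similarly, let $G^-$ be the part of $G$ supported on the entries with $(R_1R_2|Q)=-1$. By \eqref{eq:levelone}, ${}^t\Gamma_1\Gamma_2=qG+\Ork(1)$. Hence
\[
qG^-={}^t\Gamma_1^+\Gamma_2^-+{}^t\Gamma_1^-\Gamma_2^++\Ork(1)
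\]
has rank at most $\rho+O(1)$. By \eqref{eq:block},
\[
B_Q[\cR_1,\cR_2]=q^n\big((c-1)G+2G^-\big)-{}^t\big((c+1)\Gamma_1-2\Gamma_1^+\big)\big((c+1)\Gamma_2-2\Gamma_2^+\big).
\]
This differs from $q\big(w(c-1)-(c+1)^2\big)G$ by a matrix of rank at most $2\rho+O(1)$. In the two cases of \eqref{eq:c} the scalar equals $-2qw$ and $-4q(1+w)$ respectively, so it is non-zero. Therefore $q/4\geq q-2\rho-O(1)$, which gives $\rho\geq q/3$.

Each $\Gamma_i^+$ consists of two blocks, one for each value of $(R|Q)$. One of these four blocks has rank at least $q/12$; let $\sigma_Q$ be its value of $(R|Q)$. On this block $y_Q=(c-1)\Gamma_i$ with $c\neq1$, and deleting the row $a'$ lowers the rank by at most one.
\end{proof}

Call a divisor \emph{admissible} if it is squarefree and prime to $a$, $a'$ and all the places in $\cR$. Define
\[
H(D,Q)=K_{n-1}(aa'DQ)-(c+1)\delta_{D,Q}\qquad(D\in\cD_{n-1},\ Q\in\cQ_0).
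\]
Given an ordering $b_1,\ldots,b_{q-1}$ of $\cB\setminus\{a'\}$, we say that $Q\in\cQ_0$ is \emph{new at step $i$} if the row $b_i$ of $y_Q[\cB,\cR_Q]$ is not in the span of the rows $b_1,\ldots,b_{i-1}$.

\begin{lemma}\label{lem:triangular}
Fix an ordering and a subset $\cQ'\subseteq\cQ_0$. For each $i$, let $\cQ_i\subseteq\cQ'$ be a set of places that are new at step $i$. Let $X_i\subseteq\cD_{n-1}$ be a set of admissible divisors whose rational points are all among $b_1,\ldots,b_{i-1}$. Assume that $b_i\in\cB_Q$ for every $Q\in X_i\cap\cQ'$. Then
\[
\sum_i\rk H[X_i,\cQ_i]=O(q^{n-1}).
\]
\end{lemma}

\begin{proof}
In $\Psi$, keep the columns $(R,Q)$ with $Q\in\cQ'$ and $R\in\cR_Q$. Keep the rows $a'D'$, where $D'$ runs over the divisors $b_iD$ with $D\in X_i$. These $D'$ are distinct and admissible.

Fix $Q\in\cQ'$. If $Q\mid D'$, then $D'=xQ$ with $x\in\cB_Q$, and the entry is $B_Q(a'x,R)$. Here $(a'xR|Q)=-1$ and $\kappa=0$, so by \eqref{eq:kappa} these entries form a matrix of rank $O(1)$. If $Q\nmid D'$, then \eqref{eq:hyp} kills every term of $\Psi(a'D';R,Q)$ except those with $b=a'$ or $b\mid D'$. The term $b=a'$ contributes a matrix of rank at most $1$. Summing these errors over $Q$, we find
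\begin{equation}\label{eq:sumb}
\Psi(a'D';R,Q)=-\sum_{b\in\cB,\ D'=bD}\mathbf{1}_{D\neq Q}\,F(b^2aa'DQ)\,y_Q(b,R)+\Ork(q^{n-1}).
\end{equation}

Put $Z=aa'DQ$. By \eqref{eq:euler}, $F(b^2Z)=\sum_ic_i\big(K_i(Z)-(Z|b)K_{i-1}(Z)\big)$. We have $K_n(Z)=qK_{n-2}(Z)$. For $D\neq Q$ this is the functional equation in genus $n-1$, and for $D=Q$ both sides vanish because $L_Z=1+t^{n-1}$. Since $c_{n-1}=0$, we obtain for each fixed $b$ the equality of matrices in $(D,Q)$
\[
F(b^2Z)=-(Z|b)K_{n-1}(Z)+\Ork(q^{n-2}).
\]
When $D=Q$, Equation \eqref{eq:block} gives $F(b^2Z)=(c+1)K_1(aa'b^2)=-(c+1)(Z|b)$. Therefore
\[
\mathbf{1}_{D\neq Q}F(b^2Z)=-(Z|b)H(D,Q)+\Ork(q^{n-2}).
\]
Insert this in \eqref{eq:sumb}, sum the errors over $b$, and use \eqref{eq:psi}. It follows that the matrix
\[
N(D';R,Q)=\sum_{b\in\cB,\ D'=bD}(aa'DQ|b)\,H(D,Q)\,y_Q(b,R)
\]
has rank $O(q^{n-1})$.

For $Q\in\cQ_i$, choose $\lambda\in k^{\cR_Q}$ such that $y_Q\lambda$ vanishes at $b_1,\ldots,b_{i-1}$ and equals $1$ at $b_i$. Form the column $\sum_R\lambda_RN(\,\cdot\,;R,Q)$. Its entry in the row $b_jD$, with $D\in X_j$, is $0$ if $j<i$, and is $(D|b_i)H(D,Q)(aa'Q|b_i)$ if $j=i$. These columns thus form a block triangular matrix. Up to changing the signs of rows and columns, its diagonal blocks are the $H[X_i,\cQ_i]$.
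\end{proof}

\begin{proposition}\label{prop:H}
There is a subset $\cQ^*\subseteq\cQ_0$ with $\#\cQ^*\gg q^{n-1}/n$ and $\rk H[\cD_{n-1},\cQ^*]=O(q^{n-7/4})$.
\end{proposition}

\begin{proof}
Choose the ordering uniformly at random. For $Q\in\cQ_0$, Lemma \ref{lem:good} provides at least $q/16$ independent rows of $y_Q[\cB_Q,\cR_Q]$. At most $i-1$ of them lie in the span of the rows $b_1,\ldots,b_{i-1}$. So, for $i\leq q/32$,
\begin{equation}\label{eq:prob}
\mathbb{P}\big(Q\text{ is new at step }i\text{ and }b_i\in\cB_Q\bigm|b_1,\ldots,b_{i-1}\big)\geq1/32.
\end{equation}

We first apply Lemma \ref{lem:triangular} with $\cQ'=\cQ_0$, taking for both $X_i$ and $\cQ_i$ the set of $Q$ for which the event in \eqref{eq:prob} occurs. For some ordering, the average of $\#\cQ_i$ over $i\leq q/32$ is at least $\#\cQ_0/32$. There are then $\gg q$ indices $i$ with $\#\cQ_i\geq\#\cQ_0/64$. By the lemma, one of the corresponding sets, which we call $\cQ^*$, satisfies
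\[
\rk H[\cQ^*,\cQ^*]=O(q^{n-2}).
\]

Now fix $\cQ^*$ and choose a new random ordering. Let $J$ be the largest integer with $100^J\leq q^{1/4}$. Let $X$ be the set of admissible $D\in\cD_{n-1}\setminus\cQ^*$ that contain at most $J$ rational points. We apply Lemma \ref{lem:triangular} with $\cQ'=\cQ^*$. This time $\cQ_i$ consists of all $Q\in\cQ^*$ that are new at step $i$, and $X_i$ of all $D\in X$ whose rational points are among $b_1,\ldots,b_{i-1}$.

For $q/64<i\leq q/32$, each $D\in X$ lies in $X_i$ with probability at least $((i-J)/q)^J\geq100^{-J}$. Since $X_i$ depends only on $b_1,\ldots,b_{i-1}$, we can use \eqref{eq:prob} and apply Lemma \ref{lem:random} first to the columns and then to the rows:
\[
\mathbb{E}\,\rk H[X_i,\cQ_i]\geq\tfrac1{32}\,\mathbb{E}\,\rk H[X_i,\cQ^*]\geq\tfrac1{32}\,q^{-1/4}\rk H[X,\cQ^*].
\]
Summing over $i$ gives $\rk H[X,\cQ^*]=O(q^{n-7/4})$.

It remains to count the rows outside $X\cup\cQ^*$. There are $O(q^{n-2})$ divisors in $\cD_{n-1}$ that are not admissible. There are $O(q^{n-1}/(J+1)!)$ that contain more than $J$ rational points, and $(J+1)!\geq100^{3(J+1)}\geq q^{3/4}$ once $q$ is large.
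\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p$ odd and $s=1$]
Let $W=(K_{n-1}(aa'DQ))_{D\in\cD_{n-1},Q\in\cQ^*}$. Proposition \ref{prop:H} gives
\[
{}^tWW=(c+1)^2\Id+\Ork(q^{n-7/4}).
\]
Corollary \ref{cor:parseval} and Lemma \ref{lem:gram}, applied in degree $n-1$, give
\[
{}^tWW=w^2\Id+\Ork(q^{n-2}).
\]
Since $q\geq C_0n^2$, the size $\#\cQ^*\gg q^{n-1}/n$ exceeds the sum of the ranks of the two error terms. Hence $(c+1)^2=w^2$. By \eqref{eq:c}, this forces $w=0$ or $w=-1$, and both are impossible.
\end{proof}

\begin{remark}
The argument of this section compares the number of places of degree $n$, which is about $q^n/n$, with errors of rank $O(q^{n-1})$. It therefore gives no information when $q$ is smaller than $n$. A different idea seems to be needed to decide whether $S_g(\F_q)=\Lambda_g$ for fixed odd $q$ and large $g$.
\end{remark}

\end{document}
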